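\documentclass[a4paper]{article}

\usepackage{amsfonts, amssymb, amsthm, amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\set}[2]{\left\{ #1 \mid #2 \right\}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Conformal metrics minimising the $L^\infty$-norm of the scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
On a compact manifold with boundary of dimension $n \ge 3$, we minimise the $L^\infty$-norm of the scalar curvature among conformal metrics with prescribed volume and boundary data. This semilinear problem has critical growth, and minimisers were known to exist only under a small energy assumption. We remove that assumption. Minimisers exist for every volume, unless the boundary data belong to a metric of constant, non-zero scalar curvature. If this constant is negative, we determine exactly when the infimum is attained. If it is positive, the metric in question can affect only one value of the volume. The scalar curvature of every minimiser has constant modulus.
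\end{abstract}

\section{Introduction}

Minimisers of the $L^\infty$-norm of a second order elliptic expression often have a very rigid structure: the expression has constant modulus, and its sign is that of a solution to a linear equation. Moser and Schwetlick \cite{MS} found this structure when they minimised a weighted maximum of the Gauss curvature among conformal metrics of given area. Sakellaris \cite{Sak} obtained analogous results for the scalar curvature in higher dimensions. Katzourakis and Moser developed these ideas into a general theory, first for the Laplacian \cite{KM19}, then for semilinear operators \cite{KM23}, and then for a more general dependence on lower order terms \cite{KM24}. A version for systems is given in \cite{CKM}.

The general theory does not cover the geometric problem from which it arose. In \cite{KM23}, both the existence of minimisers and the necessity of the associated equations require the operator to be \emph{admissible}, meaning that it permits a priori estimates in $W^{2, s}$ for large $s$. For $\Delta u + g(u)$, this is verified under a sign condition or for subcritical growth. The scalar curvature is critical, and metrics with bounded curvature and fixed volume can lose part of that volume to bubbles. To our knowledge, the only existence result is that of Sakellaris, which relies on a small energy assumption. This is comparable to the state of the Yamabe problem after the work of Trudinger \cite{Tru}. What has been missing is a counterpart of the strict inequality of Aubin \cite{Aub} and Schoen \cite{Sch}, showing that bubbling is not optimal. The purpose of this paper is to prove such an inequality and to solve the existence problem at arbitrary energy.

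Let $(M, g_0)$ be a smooth, compact, connected Riemannian manifold of dimension $n \ge 3$ with non-empty boundary. We write $M^\circ$ for its interior, $\nu$ for the outer normal, $dx$ for the volume measure, and $R_0$ for the scalar curvature. Set
\[
a = \frac{4(n - 1)}{n - 2}, \qquad p = \frac{n + 2}{n - 2}, \qquad q = p + 1, \qquad L = -a\Delta + R_0.
\]
For $u > 0$, the metric $u^{4/(n - 2)} g_0$ has the scalar curvature and the volume
\[
S(u) = u^{-p} Lu \qquad \text{and} \qquad \Vol(u) = \int_M u^q \, dx.
\]
We study the functional
\[
E_\infty(u) = \esssup_M |S(u)|.
\]
As in \cite{KM23}, the appropriate space is
\[
\W^{2, \infty}(M) = \bigcap_{1 < s < \infty} \set{u \in W^{2, s}(M)}{\Delta u \in L^\infty(M)}.
\]

We treat two boundary conditions at once. Let $X$ be one of the spaces
\begin{align}
X & = \set{\phi \in W^{2, 2}(M)}{\phi = 0 \text{ and } \partial_\nu \phi = 0 \text{ on } \partial M}, \tag{B1} \label{eq:B1} \\
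X & = \set{\phi \in W^{2, 2}(M)}{\phi = 0 \text{ on } \partial M \text{ and } \textstyle\int_{\partial M} \partial_\nu \phi = 0}, \tag{B2} \label{eq:B2}
\end{align}
and define
\[
\A = \set{u \in \W^{2, \infty}(M)}{u > 0 \text{ and } u - 1 \in X}.
\]
In the case \eqref{eq:B1}, which is the condition used in \cite{KM19, KM23}, we thereby prescribe the induced metric and the mean curvature of the boundary. In the case \eqref{eq:B2}, we prescribe the induced metric and the total mean curvature. As $g_0$ can be chosen freely in its conformal class, this covers all smooth boundary data.

For $V > 0$, let
\[
\A_V = \set{u \in \A}{\Vol(u) = V} \qquad \text{and} \qquad m(V) = \inf_{\A_V} E_\infty.
\]
Modifying the constant $1$ in the interior, we see that $\A_V \neq \emptyset$. We say that the problem is \emph{compact at $V$} if every minimising sequence in $\A_V$ has a subsequence that converges strongly in $W^{1, 2}(M)$ to a minimiser. For $e > 0$, let
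\[
\omega(e) = \left(\frac{n(n - 1)}{e}\right)^{n/2} |\mathbb{S}^n|,
\]
which is the volume of the round sphere with scalar curvature $e$.

The following is our main result.

\begin{theorem} \label{thm:existence}
\begin{enumerate}
\item[(i)] Suppose that no element of $\A$ has constant negative scalar curvature. Then the problem is compact at every $V > 0$, with the possible exception of the numbers $V = \Vol(u) + \omega(e)$, where $u \in \A$ and $S(u) \equiv e > 0$.
\item[(ii)] Suppose that $u \in \A$ satisfies $S(u) \equiv -e < 0$. Then the problem is compact at every $V < \Vol(u) + \omega(e)$. If $V \ge \Vol(u) + \omega(e)$, then $m(V) = e$ and the infimum is not attained.
\end{enumerate}
In particular, if no element of $\A$ has constant, non-zero scalar curvature, then $E_\infty$ has a minimiser in $\A_V$ for every $V > 0$.
\end{theorem}

There is no restriction on the dimension, the conformal class, or the energy. Under \eqref{eq:B1}, a metric of constant scalar curvature in $\A$ has to solve an overdetermined boundary value problem. One borderline case is left open: we do not know whether the infimum can fail to be attained at the exceptional volumes in (i).

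Standard arguments show that a non-compact minimising sequence loses at least the volume $\omega(m(V))$ in the limit. This settles the small energy case $V < \omega(m(V))$. Everything beyond it comes from the next theorem, which says that the limit and the lost volume can be recombined into a strictly better competitor.

\begin{theorem} \label{thm:strict}
Let $u \in \A$ and $e > 0$ with $E_\infty(u) \le e$, and let $V \ge \Vol(u) + \omega(e)$. Then $m(V) < e$, unless either $S(u) \equiv -e$, or $S(u) \equiv e$ and $V = \Vol(u) + \omega(e)$.
\end{theorem}

We also show that the system of equations from \cite{KM23} holds for every minimiser, with an additional term due to the volume constraint, although no a priori estimates are available.

\begin{theorem} \label{thm:necessity}
Let $u$ be a minimiser of $E_\infty$ in $\A_V$, and suppose that $e = E_\infty(u) > 0$. Then there exist $\mu \in \R$ and $f \in L^1(M) \cap C^1(M^\circ)$, with $f \neq 0$ almost everywhere, such that
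\[
|f| S(u) = ef \qquad \text{and} \qquad Lf - pS(u) u^{p - 1} f = -\mu u^p
\]
in $M^\circ$. Thus $u$ is smooth in $M^\circ$ away from the relatively closed null set $f^{-1}(\{0\})$, and $S(u) = \pm e$ there.
\end{theorem}

The idea behind Theorem \ref{thm:strict} is as follows. It is well known that a sphere can be attached to a metric through a thin neck with an arbitrarily small loss in the scalar curvature bounds; see, e.g., \cite{Kob}. We need a gain instead, and we need it pointwise, on all of $M$, with the volume and the boundary data unchanged. Seen from $M$, a sphere attached at $x_0$ is a positive point source in the equation for $u$. We show that this source can be used to lower $|S(u)|$ everywhere, provided that $f(x_0) > 0$ for a certain compact family of solutions to the system in Theorem \ref{thm:necessity}. Thus the sign of $f$ plays the part that the mass plays in the Yamabe problem, and a suitable point is found with Hopf's lemma instead of the positive mass theorem.

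Several ingredients are borrowed. The treatment of the boundary in Lemma \ref{lem:separation} uses an idea from \cite{KM19} and \cite[Section 4]{KM23}. For $n \ge 10$, we use the Weyl tensor in the manner of Aubin \cite{Aub}, together with a correction to the standard bubble of a type known from the compactness theory for the Yamabe equation (see, e.g., \cite{Mar}).

Section \ref{sec:compactness} describes the possible loss of compactness. In Section \ref{sec:linearised}, we study the linearised problem and prove Theorem \ref{thm:necessity}. Theorems \ref{thm:strict} and \ref{thm:existence} are proved in Section \ref{sec:bubble}. The last section gives examples, one of which shows that Theorem \ref{thm:existence} has no analogue for $n = 2$. We use the linear elliptic theory from \cite{GT} without further comment.

\section{Loss of compactness} \label{sec:compactness}

The following statement is proved with the usual arguments for critical exponents, as in \cite{BN}.

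\begin{proposition} \label{prp:compactness}
Let $(u_k)$ be a sequence in $\A_V$ with $E_\infty(u_k) \to e < \infty$. Then a subsequence converges weakly in $W^{1, 2}(M)$ to some $u \in \A$ with $E_\infty(u) \le e$. Either the convergence is strong, or $e > 0$ and $\Vol(u) + \omega(e) \le V$.
\end{proposition}

\begin{proof}
Set $s_0 = q/p = 2n/(n + 2)$. As $|Lu_k| \le E_\infty(u_k) u_k^p$, the functions $\Delta u_k$ are bounded in $L^{s_0}(M)$. Hence $(u_k)$ is bounded in $W^{2, s_0}(M) \subseteq W^{1, 2}(M)$. We may assume that $u_k \rightharpoonup u$ in both spaces and $u_k \to u$ in $L^s(M)$ for all $s < q$. The traces of $u_k$ and $\partial_\nu u_k$ converge weakly, so the boundary conditions are preserved. Moreover, $u \ge 0$ and $|Lu| \le eu^p$.

Thus $u - 1 \in W_0^{1, 2}(M)$ satisfies $|\Delta(u - 1)| \le c(1 + |u - 1|)$ for a function $c \in L^{n/2}(M)$. By the Brezis--Kato lemma \cite[Lemma B.3]{Str}, this implies that $u \in L^s(M)$ for all $s < \infty$. Hence $u \in \W^{2, \infty}(M)$. The strong maximum principle gives $u > 0$. Therefore, $u \in \A$ and $E_\infty(u) \le e$.

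Let $w_k = u_k - u$. Since $u$ is bounded and $w_k \to 0$ in $L^s(M)$ for $s < q$, we have
\[
\ell := \lim_{k \to \infty} \int_M |w_k|^q \, dx = V - \Vol(u)
\]
and
\[
a\int_M |Dw_k|^2 \, dx = \int_M w_k Lu_k \, dx + o(1) \le e \int_M u_k^p |w_k| \, dx + o(1) = e\ell + o(1).
\]
If $\ell = 0$, then the convergence is strong. Otherwise, we use Aubin's inequality \cite[Theorem 2.3]{LP}. With $\Lambda = n(n - 1)|\mathbb{S}^n|^{2/n}$, it states that for any $\epsilon > 0$ there exists $C_\epsilon$ with
\[
\Lambda \|w\|_{L^q}^2 \le (1 + \epsilon) a \|Dw\|_{L^2}^2 + C_\epsilon \|w\|_{L^2}^2
\]
for all $w \in W_0^{1, 2}(M)$. Hence $\Lambda \ell^{2/q} \le e\ell$. This means that $e > 0$ and $\ell \ge (\Lambda/e)^{n/2} = \omega(e)$.
\end{proof}

The non-existence statement in Theorem \ref{thm:existence} is due to the following rigidity property.

\begin{lemma} \label{lem:comparison}
Let $e \ge 0$ and $u, v \in \A$, where $u$ is smooth. If $S(u) \le -e \le S(v)$, then $u = v$.
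\end{lemma}

\begin{proof}
Let $g = u^{4/(n - 2)} g_0$ and $w = v/u$. Then
\[
-a\Delta_g w = S(v) w^p - S(u) w \ge e(w - w^p).
\]
So $w$ is superharmonic where $w < 1$. As $w = 1$ on $\partial M$, it follows that $w \ge 1$. Now $-a\Delta_g(w - 1) + C(w - 1) \ge 0$ for some $C > 0$. If $w \not\equiv 1$, then Hopf's lemma gives $\partial_\nu w < 0$ on all of $\partial M$. This is impossible, as $\partial_\nu w = \partial_\nu(v - u)$ has integral $0$.
\end{proof}

Note that any $u \in \A$ with constant scalar curvature is smooth on $M$.

\section{The linearised problem} \label{sec:linearised}

In this section, we fix $u \in \A$ and $e > 0$ with $E_\infty(u) \le e$. We write $R = S(u)$ and define the formally self-adjoint operator
\[
P = L - pRu^{p - 1}.
\]
Its coefficients are bounded. Wherever $|\phi| + |L\phi| = O(t)$ as $t \searrow 0$, we have the expansion
\begin{equation} \label{eq:expansion}
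S(u + \phi) = R + u^{-p} P\phi + O(t^2).
\end{equation}
We also fix $\psi_0 \in C_0^\infty(M^\circ)$ with $\int_M u^p \psi_0 \, dx = 1$.

\begin{definition}[Multiplier]
A \emph{multiplier} is a pair $(f, \mu)$, with $f \in L^1(M) \setminus \{0\}$ and $\mu \in \R$, such that $Rf = e|f|$ almost everywhere and
\begin{equation} \label{eq:adjoint}
Pf = -\mu u^p
\end{equation}
in $M^\circ$ in the sense of distributions.
\end{definition}

For any solution $f \in L^1(M)$ of \eqref{eq:adjoint}, we have
\begin{equation} \label{eq:mu}
\mu = -\int_M f P\psi_0 \, dx.
\end{equation}
Interior estimates and bootstrapping then bound $f$ in $W_\loc^{2, s}(M^\circ)$, for any $s < \infty$, in terms of $\|f\|_{L^1(M)}$ (compare \cite[Section 2]{KM23}). Hence solutions with a uniform $L^1$-bound form a precompact subset of $C_\loc^1(M^\circ) \times \R$.

\begin{lemma} \label{lem:nodal}
If $(f, \mu)$ is a multiplier, then $f \neq 0$ and $R = e \sgn f$ almost everywhere.
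\end{lemma}

\begin{proof}
As $f \in W_\loc^{2, 2}(M^\circ)$, we have $Pf = 0$ almost everywhere in $f^{-1}(\{0\})$. This proves the claim if $\mu \neq 0$. If $\mu = 0$, then $|\Delta f| \le C|f|$. A solution that vanishes on a set of positive measure has a zero of infinite order \cite{FG}, and then it vanishes identically by Aronszajn's theorem \cite{Aro}.
\end{proof}

We will need the volume to be unconstrained, bounded from above, or fixed. Accordingly, let $I$ be one of the sets $\{0\}$, $[0, \infty)$, and $\R$, and let
\[
Z = \set{\psi \in X}{\mu \int_M u^p \psi \, dx \le 0 \text{ for all } \mu \in I}.
\]
The next lemma shows that multipliers are the only obstruction to lowering $E_\infty$ at first order, even in the presence of a source term $h$.

\begin{lemma} \label{lem:separation}
There exists a (possibly empty) set $\K$ of multipliers with $\mu \in I$, compact in $C_\loc^1(M^\circ) \times \R$, with the following property. Suppose that $h \in L^\infty(M)$ has compact support in $M^\circ$ and
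\[
\int_M fh \, dx < 0 \quad \text{for all } (f, \mu) \in \K.
\]
Then there exist $\psi \in Z \cap \W^{2, \infty}(M)$ and $\delta > 0$ such that
\begin{equation} \label{eq:improvement}
\bigl\|R + tu^{-p}(h + P\psi)\bigr\|_{L^\infty(M)} \le e - \delta t
\end{equation}
for all sufficiently small $t > 0$.
\end{lemma}

\begin{proof}
Let $d$ be a smooth function on $M$ that is positive in $M^\circ$ and coincides with the distance from $\partial M$ near the boundary. The function $u_* = 1 + R_0 d^2/(2a)$ satisfies $u_* - 1 \in X$, and $Lu_* = 0$ on $\partial M$. Choose $c \in \R$ such that $\phi = u - u_* - c\psi_0$ belongs to
\[
Z_0 = \set{\psi \in X}{\int_M u^p \psi \, dx = 0}.
\]
Since $\phi$ is Lipschitz continuous and vanishes on $\partial M$, there exists $C_0 > 0$ such that
\begin{equation} \label{eq:boundary}
|Lu - P\phi| = \bigl|Lu_* + cL\psi_0 + pRu^{p - 1}\phi\bigr| \le C_0 d.
\end{equation}
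Let $\K$ be the set of all multipliers with
\[
\mu \in I, \qquad \int_M |f| u^p \, dx \le 1, \qquad \text{and} \qquad C_0 \int_M |f| d \, dx \ge e.
\]
As $d = 0$ on $\partial M$, the last integral is continuous under locally uniform convergence with a uniform $L^1$-bound. Hence $\K$ is compact.

By the estimate $\|\psi\|_{W^{2, 2}} \le C(\|P\psi\|_{L^2} + \|\psi\|_{L^2})$ on $X$, the operator $P$ maps closed subspaces of $X$ onto closed subspaces of $L^2(M)$. Now $Z$ is either a closed subspace or the sum of $Z_0$ and a ray. So $P(Z)$ is a closed, convex cone. For $0 < t < \sqrt{e}$, consider the weakly compact, convex set
\[
F_t = \set{k \in L^2(M)}{|k| \le (e - t^2) u^p}.
\]

Suppose that $Lu + t_0 h + P(Z)$ meets $F_{t_0}$ for some $t_0$. Then there exists $\psi \in Z$ such that \eqref{eq:improvement} holds for $t = \delta = t_0$. As $P\psi \in L^\infty(M)$, it follows that $\psi \in \W^{2, \infty}(M)$. By convexity, inequality \eqref{eq:improvement} holds for all $t \in (0, t_0]$, as required.

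Otherwise, the Hahn--Banach theorem provides, for every $t$, a function $f_t \in L^2(M)$ with $\int_M |f_t| u^p \, dx = 1$ and
\begin{equation} \label{eq:separation}
\int_M f_t (Lu + th + P\psi) \, dx > e - t^2 \quad \text{for all } \psi \in Z.
\end{equation}
Since $Z$ is a cone, the functional $\psi \mapsto \int_M f_t P\psi \, dx$ is non-negative on $Z$. It therefore vanishes on $Z_0$ and equals $-\mu_t \int_M u^p \psi \, dx$ for some $\mu_t \in I$. In particular, the pair $(f_t, \mu_t)$ solves \eqref{eq:adjoint}. Along a sequence $t \searrow 0$, it converges in $C_\loc^1(M^\circ) \times \R$ to a solution $(f, \mu)$ with $\mu \in I$ and $\int_M |f| u^p \, dx \le 1$.

Taking $\psi = 0$ in \eqref{eq:separation}, we obtain
\[
0 \le \int_M (e|f_t| - Rf_t) u^p \, dx < t\int_M f_t h \, dx + t^2.
\]
The integrand on the left is non-negative, so Fatou's lemma gives $Rf = e|f|$. Dividing by $t$, we also find that $\int_M fh \, dx \ge 0$. Taking $\psi = -\phi$ in \eqref{eq:separation} and using \eqref{eq:boundary}, we obtain $C_0 \int_M |f| d \, dx \ge e$ in the limit. Thus $(f, \mu) \in \K$, in contradiction to the assumption on $h$.
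\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:necessity}]
Suppose that there is no multiplier. Then Lemma \ref{lem:separation} applies with $I = \R$ and $h = 0$. For the resulting function $\psi$, we have $\Vol(u + t\psi) = V + O(t^2)$. Hence there exists $s(t) = O(t^2)$ such that $u + t\psi + s(t)\psi_0 \in \A_V$. By \eqref{eq:expansion} and \eqref{eq:improvement}, the value of $E_\infty$ at this function is at most $e - \delta t + O(t^2)$. This contradicts the minimality of $u$.

So a multiplier exists. The remaining statements follow from Lemma \ref{lem:nodal} and elliptic regularity.
\end{proof}

Multipliers need not be unique. We have to find a point at which all elements of $\K$ are positive simultaneously.

\begin{lemma} \label{lem:positive}
Suppose that $R \not\equiv -e$. Suppose further that either $I = \{0\}$, or $I = [0, \infty)$ and $R \not\equiv e$. Then there exists a non-empty, open set $\Omega \subseteq M^\circ$ such that $f > 0$ in $\Omega$ for all $(f, \mu) \in \K$.
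\end{lemma}

\begin{proof}
We may assume that $\K$ contains an element $(f_0, \mu_0)$. If $R \equiv e$, then every $(f, \mu) \in \K$ satisfies $f \ge 0$ and $Pf = 0$. The strong maximum principle gives $f > 0$ in $M^\circ$.

Otherwise, Lemma \ref{lem:nodal} shows that $f_0$ changes sign, and that every $(f, \mu) \in \K$ satisfies $ff_0 \ge 0$ in $M^\circ$. Choose a small geodesic ball $B \Subset M^\circ$ such that $f_0 < 0$ in $B$ and $f_0(y) = 0$ for some $y \in \partial B$. Let $\xi$ be the outer normal to $B$ at $y$.

For any $(f, \mu) \in \K$, we have $f \le 0$ and $f \not\equiv 0$ in $B$. Moreover, $Pf \le 0$, because $\mu \ge 0$. Thus $a\Delta f - Cf \ge 0$ in $B$ for a large constant $C$. By Hopf's lemma, if $f(y) = 0$, then $\partial_\xi f(y) > 0$.

Applied to $f_0$, this shows that $f_0$ takes both signs in every neighbourhood of $y$. Hence $f(y) = 0$ and $\partial_\xi f(y) > 0$ for all $(f, \mu) \in \K$. By the compactness of $\K$, these derivatives have a positive lower bound, and the functions $Df$ are equicontinuous near $y$. For a sufficiently small $r > 0$, a small neighbourhood of $\exp_y(r\xi)$ therefore has the required property.
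\end{proof}

This is the only place where the exceptions in Theorem \ref{thm:strict} are used.

\section{Attaching a bubble} \label{sec:bubble}

Let $u$, $e$, and $V$ be as in Theorem \ref{thm:strict}, and assume that neither exception occurs. We set $I = [0, \infty)$ if $V = \Vol(u) + \omega(e)$, and $I = \{0\}$ otherwise. Let $\K$ and $\Omega$ be the sets from Lemmas \ref{lem:separation} and \ref{lem:positive}.

We are free to replace $g_0$ by $\theta^{4/(n - 2)} g_0$ for a smooth function $\theta > 0$ with $\theta = 1$ near $\partial M$. This divides $u$, $\psi$, and $f$ by $\theta$, and it divides $h$ by $\theta^p$. The variational problem and the conclusions of the two lemmas are unaffected.

For any $x_0 \in \Omega$, we can choose $\theta$ such that $\det g_0 = 1$ near $x_0$ in normal coordinates centred at $x_0$ \cite{Cao, Gun}. Then $R_0 = O(|x|^2)$ and $\Delta R_0(x_0) = -\frac{1}{6}|W(x_0)|^2$, where $W$ is the Weyl tensor \cite[Theorem 5.1]{LP}. In these coordinates, $dx$ is the Lebesgue measure and $\Delta$ agrees with the Euclidean Laplacian on radial functions. We choose $x_0 \in \Omega$ and $\theta$ in this way, such that one of the following holds:
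\begin{enumerate}
\item[(I)] $n \le 9$;
\item[(II)] $g_0$ is flat near $x_0$;
\item[(III)] $n \ge 10$ and $W(x_0) \neq 0$.
\end{enumerate}
This is possible, because for $n \ge 10$, the metric is locally conformally flat in $\Omega$ if $W$ vanishes there. We write $B_r$ for the ball of radius $r$ about $x_0$.

Define $\kappa_0 \in (0, e)$ by $\omega(\kappa_0) = 2V$. Our bubbles depend on a curvature $\kappa \in [\kappa_0, e]$ and a small parameter $t > 0$. All estimates below are uniform in $\kappa$, and $o(\cdot)$ refers to the limit $t \searrow 0$. Set
\[
\lambda = \left(\frac{\kappa}{4n(n - 1)}\right)^{1/2} t^{2/(n - 2)}, \qquad Y(y) = (1 + |y|^2)^{-(n - 2)/2},
\]
and
\[
U_0(x) = t(\lambda^2 + |x|^2)^{-(n - 2)/2} = t\lambda^{2 - n} Y(x/\lambda).
\]
Then $-a\Delta U_0 = \kappa U_0^p$ and $\int_{\R^n} U_0^q \, dx = \omega(\kappa)$. Note that $t$ is comparable to $\lambda^{(n - 2)/2}$. So $U_0$ is comparable to $1/t$ at the origin and to $1$ at $|x| = \sqrt{\lambda}$. We measure errors with the function
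\[
\Theta(s) = \begin{cases} s & \text{if } 0 \le s \le 1, \\ s^{p - 1} & \text{if } s \ge 1. \end{cases}
\]

\begin{lemma} \label{lem:bubble}
There exist $r_0, C_1 > 0$, a quadratic form $Q_1$ on $\R^n$, and, for small $t$, functions $U \in C^\infty(\overline{B}_{r_0})$, depending continuously on $\kappa$, with the following properties.
\begin{enumerate}
\item[(a)] $\frac{1}{2} U_0 \le U \le 2U_0$, and $U/t \to G := |x|^{2 - n} + Q_1(x)|x|^{4 - n}$ in $C_\loc^2(B_{r_0} \setminus \{0\})$.
\item[(b)] $\int_{B_{r_0}} U^q \, dx \le \omega(\kappa)$, and $\int_{B_r} U^q \, dx \to \omega(\kappa)$ for any $r \in (0, r_0]$.
\item[(c)] $-\mathcal{E} \le LU \le \kappa U^p + \mathcal{E}$, where $\mathcal{E} = (C_1|x|^2 + o(1)) \Theta(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In cases (I) and (II), we take $U = U_0$ and $Q_1 = 0$. As $LU = \kappa U^p + R_0 U$, we only need to estimate $R_0 U$ in case (I). Where $U \le 1$, we have $|R_0| U \le C|x|^2 \Theta(U)$. Where $U \ge 1$, we have $\lambda^2 + |x|^2 \le C\lambda$ and
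\[
\frac{|R_0| U}{\Theta(U)} \le C|x|^2 U^{2 - p} \le Ct\lambda^{-2} (\lambda^2 + |x|^2)^{(8 - n)/2}.
\]
The right-hand side is $O(\lambda)$ if $n \le 8$, and it is $O(\lambda^{1/2})$ if $n = 9$.

In case (III), we can write $R_0 = Q(x) - \gamma|x|^2 + O(|x|^3)$, where $Q$ is a harmonic quadratic form and $\gamma > 0$. Let $z = 1 + |y|^2$, and consider the operator
\[
\mathcal{L} = -a\bigl(\Delta_y + n(n + 2) z^{-2}\bigr)
\]
on Euclidean space. A direct calculation gives
\[
\mathcal{L}(Qz^{-s}) = aQ\Bigl(2s(n + 2 - 2s) z^{-s - 1} + \bigl(4s(s + 1) - n(n + 2)\bigr) z^{-s - 2}\Bigr).
\]
The first coefficient is non-zero for $s = \frac{n}{2}, \frac{n}{2} - 1, \frac{n}{2} - 2$, and the second vanishes for $s = \frac{n}{2}$. Hence there exist $\alpha_0, \alpha_1, \alpha_2 \in \R$ such that
\[
w_1 = Q(y) (\alpha_0 + \alpha_1 z + \alpha_2 z^2) z^{-n/2}
\]
solves $\mathcal{L}w_1 = -QY$. As $Q$ has mean $0$ on spheres, $\int_{\R^n} Y^p w_1 \, dy = 0$.

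Choose any $w_2 \in C_0^\infty(\R^n)$ with $\mathcal{L}w_2(0) < 0$ and $\int_{\R^n} Y^p w_2 \, dy < 0$. For a sufficiently small $\sigma > 0$, the function $w = w_1 + \sigma w_2$ then satisfies
\begin{equation} \label{eq:corrector}
\mathcal{L}w + (Q - \gamma|y|^2) Y \le -czY \qquad \text{and} \qquad \int_{\R^n} Y^p w \, dy < 0
\end{equation}
for some $c > 0$. Moreover, $|D^j w| \le Cz^{2 - j/2} Y$ for $j = 0, 1, 2$. Define
\[
U(x) = t\lambda^{2 - n} (Y + \lambda^4 w)(x/\lambda).
\]
Then $|U - U_0| \le C(\lambda^2 + |x|^2)^2 U_0$. So (a) holds with $Q_1 = \alpha_2 Q$ if $r_0$ is small.

For $|y| \le r_0/\lambda$, we have
\[
\bigl|(Y + \lambda^4 w)^q - Y^q - q\lambda^4 Y^p w\bigr| \le C\lambda^8 z^{4 - n}.
\]
The function $z^{4 - n}$ is integrable, as $n > 8$. Together with \eqref{eq:corrector}, this gives (b).

In normal coordinates, $\Delta$ differs from the Euclidean Laplacian by terms of the form $O(|x|^2) D^2 + O(|x|) D$, and these do not affect $U_0$. Thus, with $y = x/\lambda$,
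\begin{equation} \label{eq:LU}
LU = \kappa U_0^p + t\lambda^{4 - n} \Bigl(-a\Delta_y w + (Q(y) - \gamma|y|^2) Y + O\bigl((\lambda + |x|) zY\bigr)\Bigr).
\end{equation}
By convexity,
\[
\kappa U^p \ge \kappa U_0^p + t\lambda^{4 - n} a n(n + 2) z^{-2} w.
\]
Subtracting and using \eqref{eq:corrector}, we obtain $LU \le \kappa U^p$ if $r_0$ and $t$ are small. Equation \eqref{eq:LU} also shows that
\[
LU \ge \kappa U_0^p - C(\lambda^2 + |x|^2) U_0.
\]
Where $U \ge 1$, the right-hand side is positive for small $t$. Where $U \le 1$, it is at least $-C(\lambda^2 + |x|^2)\Theta(U)$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
Set $c_0 = u(x_0)$. For $s, b \ge 0$, convexity gives
\[
(s + b)^p \ge s^p + b^p + (p - 1) \max\{s, b\}^{p - 1} \min\{s, b\}.
\]
Hence there exists $c_1 > 0$, depending only on $n$ and $c_0$, such that
\begin{equation} \label{eq:superadditive}
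(s + b)^p \ge s^p + b^p + c_1 \Theta(s) \quad \text{for all } s \ge 0 \text{ and } b \ge c_0/4.
\end{equation}

\emph{Step 1: the response to a point source.}
Fix $\chi \in C_0^\infty(B_{r_0})$ with $0 \le \chi \le 1$ and $\chi = 1$ in $B_{r_0/2}$. Let $\Gamma = \chi G$, and let $h_0$ be the function $P\Gamma$ on $M \setminus \{x_0\}$. Then $|h_0| \le C|x|^{2 - n}$ near $x_0$. In the sense of distributions, $P\Gamma = h_0 + c_2 \delta_{x_0}$, where $c_2 = a(n - 2)|\mathbb{S}^{n - 1}|$. Any multiplier therefore satisfies
\[
\int_M fh_0 \, dx = -c_2 f(x_0) - \mu \int_M u^p \Gamma \, dx.
\]
For $\eta > 0$ and $\rho \in (0, r_0/2)$, define
\[
\beta = \eta + \int_M u^p \Gamma \, dx \qquad \text{and} \qquad h = \mathbf{1}_{M \setminus B_\rho} h_0 - \beta P\psi_0.
\]
Then $h$ is bounded and has compact support in $M^\circ$. By \eqref{eq:mu},
\[
\int_M fh \, dx = -c_2 f(x_0) + \eta\mu - \int_{B_\rho} fh_0 \, dx.
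\]
Recall that $\K$ is compact and $f(x_0) > 0$ for all $(f, \mu) \in \K$. We can thus fix $\eta$ and $\rho$ so small that this expression is negative on $\K$. We also require that
\begin{equation} \label{eq:rho}
u \ge \tfrac{7}{8} c_0 \text{ in } B_\rho \qquad \text{and} \qquad C_1 \rho^2 \le \tfrac{1}{2} ec_1.
\end{equation}

Apply Lemma \ref{lem:separation} and subtract $\beta\psi_0$ from the resulting function. This gives $\psi \in X \cap \W^{2, \infty}(M)$ and $\delta > 0$ such that
\begin{equation} \label{eq:gain-curvature}
\bigl|R + tu^{-p}(\mathbf{1}_{M \setminus B_\rho} h_0 + P\psi)\bigr| \le e - \delta t \quad \text{in } M
\end{equation}
for small $t$. In the case $V = \Vol(u) + \omega(e)$, our choice of $I$ also ensures that
\begin{equation} \label{eq:gain-volume}
\int_M u^p (\Gamma + \psi) \, dx \le -\eta.
\end{equation}

\emph{Step 2: the competitor.}
Let $N \ge 1$ and $\delta_1 \in (0, \delta/2]$. These numbers will be fixed in Step 4, before $t$ tends to $0$. Constants that depend on $N$ are marked with an index, but $o(\cdot)$ may depend on $N$ and $\delta_1$. Set $e_t = e - \delta_1 t$, and assume from now on that $\kappa \in [\kappa_0, e_t]$. Define
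\[
u_t = u + t\psi, \qquad T(x) = Y\left(\frac{x}{N\lambda}\right), \qquad v = u_t + \chi(U - c_0 T).
\]
The term $c_0 T$ cancels $u_t$ near the centre of the bubble. Without it, the bubble would gain too much volume, as Step 4 will show.

We have $T \le (N\lambda)^{n - 2} U_0/t$. Hence
\begin{equation} \label{eq:T1}
T \le \min\{1, C_N tU\} = o(1) \Theta(U).
\end{equation}
(For the last step where $U \ge 1$, bound the minimum by $(C_N tU)^{\min\{1, p - 1\}}$.) As $\lambda^2$ is comparable to $t^{p - 1}$, it also follows that
\begin{equation} \label{eq:T2}
0 \le -a\Delta T = 4n(n - 1)(N\lambda)^{-2} T^p \le C_N tU^p.
\end{equation}
Finally, $T/t \to 0$ in $C^2_\loc$ away from $x_0$.

\emph{Step 3: the curvature.}
We claim that $v > 0$ and $E_\infty(v) < e$ for all small $t$.

In $M \setminus B_\rho$, we have $v = u + t(\Gamma + \psi) + o(t)$, where the error is measured in $C^2$. Thus $v > 0$, and \eqref{eq:expansion} and \eqref{eq:gain-curvature} give $|S(v)| \le e - \delta t + o(t)$.

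In $B_\rho$, we write $v = U + b$, where $b = u_t - c_0 T$. Here \eqref{eq:expansion} and \eqref{eq:gain-curvature} imply that $|Lu_t| \le e_t u_t^p$. By \eqref{eq:T2}, the term $ac_0 \Delta T$ in $Lv$ lies between $-\kappa U^p$ and $0$ for small $t$. Using Lemma \ref{lem:bubble}(c) and \eqref{eq:T1}, we obtain
\begin{equation} \label{eq:Lv}
|Lv| \le e_t(u_t^p + U^p) + (C_1|x|^2 + o(1)) \Theta(U) \quad \text{in } B_\rho.
\end{equation}

If $|x| \le 2N\lambda$, then $1/U \le C_N t$ and $b \ge u_t - c_0 \ge -o(1)$. So $v \ge (1 - o(t)) U$. Furthermore, $u_t^p = o(t) U^p$, and the last term in \eqref{eq:Lv} is $o(1) U^{p - 1} = o(t) U^p$. Hence $|S(v)| \le e - \delta_1 t + o(t)$.

If $2N\lambda \le |x| \le \rho$, then $T \le 1/2$, and thus $b \ge c_0/4$ by \eqref{eq:rho}. Moreover, $u_t^p - b^p \le CT = o(1)\Theta(U)$. Inequality \eqref{eq:superadditive} now gives
\[
v^p \ge U^p + u_t^p + (c_1 - o(1)) \Theta(U).
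\]
Comparing with \eqref{eq:Lv} and using \eqref{eq:rho}, we find that $|S(v)| \le e_t$. The claim is proved, and in particular $v \in \A$.

\emph{Step 4: the volume.}
In $B_{\sqrt{\lambda}}$, the function $U$ has a positive lower bound independent of $t$. Moreover, $|b| \le C$ and $b \le c_0(1 - T) + o(1)$. By Taylor's theorem,
\[
v^q \le U^q + U^p \left(qc_0(1 - T) + o(1) + \frac{C}{U}\right).
\]
In the variable $y = x/\lambda$, we have $U^p \, dx \le CtY^p \, dy$, and $Y^p$ is integrable. The function $1/U$ is bounded in this region and tends to $0$ for every fixed $y$. Lemma \ref{lem:bubble}(b) and the dominated convergence theorem give
\[
\int_{B_{\sqrt{\lambda}}} v^q \, dx \le \omega(\kappa) + Ct\tau(N) + o(t),
\]
where $C$ is independent of $N$ and
\[
\tau(N) = \int_{\R^n} Y(y)^p \bigl(1 - Y(y/N)\bigr) \, dy.
\]
Note that $\tau(N) \to 0$ as $N \to \infty$.

In $M \setminus B_{\sqrt{\lambda}}$, the function $v$ is uniformly bounded. The quotient $(v - u)/t$ is dominated by the integrable function $C(1 + \chi|x|^{2 - n})$ and converges pointwise to $\Gamma + \psi$. Hence
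\[
\int_{M \setminus B_{\sqrt{\lambda}}} v^q \, dx \le \Vol(u) + qt\int_M u^p(\Gamma + \psi) \, dx + o(t).
\]

For $\kappa = e_t$, we have $\omega(\kappa) \le \omega(e) + C\delta_1 t$, and so
\[
\Vol(v) \le \Vol(u) + \omega(e) + t\left(q\int_M u^p(\Gamma + \psi) \, dx + C\tau(N) + C\delta_1\right) + o(t).
\]
Now fix $N$ and $\delta_1$ such that $C\tau(N) + C\delta_1 < q\eta$. Then $\Vol(v) < V$ for small $t$. Indeed, this follows from \eqref{eq:gain-volume} if $V = \Vol(u) + \omega(e)$, and it is obvious otherwise.

For $\kappa = \kappa_0$, on the other hand, the inequality $v \ge U - o(1)$ in $B_\rho$ and Lemma \ref{lem:bubble}(b) give $\Vol(v) \ge 2V - o(1) > V$.

We finally fix a small $t$. As $\Vol(v)$ is continuous in $\kappa$, there exists $\kappa \in (\kappa_0, e_t)$ such that $v \in \A_V$. By Step 3, we have $m(V) \le E_\infty(v) < e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
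Consider a minimising sequence in $\A_V$, and let $\bar{u}$ be the limit from Proposition \ref{prp:compactness}. If the convergence is strong, then $\bar{u} \in \A_V$ is a minimiser. Otherwise, the number $\bar{e} = m(V)$ is positive, and
\[
E_\infty(\bar{u}) \le \bar{e} \qquad \text{and} \qquad \Vol(\bar{u}) + \omega(\bar{e}) \le V.
\]
As $m(V) < \bar{e}$ is impossible, Theorem \ref{thm:strict} shows that either $S(\bar{u}) \equiv -\bar{e}$, or $S(\bar{u}) \equiv \bar{e}$ and $V = \Vol(\bar{u}) + \omega(\bar{e})$. This proves (i).

In the situation of (ii), Lemma \ref{lem:comparison} implies that $u$ is the only element of $\A$ with constant scalar curvature. So compactness can fail only if $\bar{u} = u$ and $\bar{e} = e$, and thus only if $V \ge \Vol(u) + \omega(e)$.

Suppose that this inequality holds. Then Theorem \ref{thm:strict} applies to $u$ with any number greater than $e$ in place of $e$. Hence $m(V) \le e$. But by Lemma \ref{lem:comparison}, the only element of $\A$ with $E_\infty \le e$ is $u$, and $u \notin \A_V$. Therefore, $m(V) = e$ and there is no minimiser.
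\end{proof}

\section{Examples}

The hypothesis of Theorem \ref{thm:existence} can often be checked directly. Our first example includes all smooth, bounded domains in $\R^n$ with the Euclidean boundary data.

\begin{proposition} \label{prp:flat}
If $R_0 \equiv 0$, then $E_\infty$ has a minimiser $u$ in $\A_V$ for every $V > 0$. If $V \neq \Vol(1)$, then $m(V) > 0$, and $S(u)$ takes each of the values $\pm m(V)$ on a non-empty open set.
\end{proposition}

\begin{proof}
Every $u \in \A$ satisfies $\int_M S(u) u^p \, dx = -a\int_{\partial M} \partial_\nu u = 0$. So $S(u)$ cannot be a non-zero constant, and Theorem \ref{thm:existence} applies. If $S(u) \equiv 0$, then $u = 1$. The rest follows from Theorem \ref{thm:necessity} and the above identity.
\end{proof}

In the next example, minimisers exist although the scale invariant energy $m(V) V^{2/n}$ is arbitrarily large.

\begin{proposition}
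Let $(M, g_1)$ be a closed ball in hyperbolic space. Let $g_0$ be a conformal metric with $R_0 \le -1$ that agrees with $g_1$ on $\partial M$ and has non-constant mean curvature there. Then under \eqref{eq:B1}, there is a minimiser in $\A_V$ for every $V > 0$, and $m(V) \ge 1$.
\end{proposition}

Such metrics are obtained by small conformal perturbations of $g_1$.

\begin{proof}
The inequality $w \ge 1$ in the proof of Lemma \ref{lem:comparison} uses only the Dirichlet data. So for each negative constant, there is at most one conformal metric with this scalar curvature and the given boundary metric. It is rotationally symmetric, has constant mean curvature on $\partial M$, and hence does not belong to $\A$.

By Lemma \ref{lem:comparison}, the only possible element of $\A$ with $S \ge -1$ is the constant $1$. This excludes constant positive scalar curvature and shows that $m(V) \ge 1$. Now apply Theorem \ref{thm:existence}.
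\end{proof}

Finally, we show that the analogue of Proposition \ref{prp:flat}, and hence of Theorem \ref{thm:existence}, is false for the Gauss curvature $K$ of a surface.

\begin{proposition}
Let $D \subseteq \R^2$ be the unit disk and $V \ge 8\pi$. Among the metrics $\exp(2w)|dx|^2$ of area $V$, with $w \in \W^{2, \infty}(D)$ and $w = \partial_\nu w = 0$ on $\partial D$, the infimum of $\|K\|_{L^\infty}$ is $1$. It is not attained.
\end{proposition}

\begin{proof}
For these metrics, the boundary has length $2\pi$ and geodesic curvature $1$. If $K \ge -1$, then the Heintze--Karcher inequality \cite{HK} bounds the area by
\[
2\pi\int_0^\infty (\cosh s - \sinh s) \, ds = 2\pi.
\]
(If $w$ is not smooth, extend it by $0$, mollify, and apply the inequality in a slightly larger disk, integrating up to the inradius.) So $\|K\|_{L^\infty} > 1$ whenever the area is $V$.

Conversely, let $k > 1$ and $\kappa \in (0, 1]$. Consider the metric $ds^2 + \varphi(s)^2 d\vartheta^2$, where $\varphi(s) = \cosh(ks) - k^{-1}\sinh(ks)$ for $s \ge 0$. It has curvature $-k^2$. After its positive minimum, $\varphi$ reaches a unique point $s_1$ where $\varphi'^2 + \kappa\varphi^2 = 1$. There we close the surface with a spherical cap of curvature $\kappa$, keeping $\varphi$ of class $C^{1, 1}$.

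The result is a rotationally symmetric conformal metric on $D$ with the correct boundary data and with $|K| \le k^2$. Its area is
\[
2\pi(1 + \varphi'(s_1))(k^{-2} + \kappa^{-1}).
\]
This is continuous in $\kappa$, at most $8\pi$ for $\kappa = 1$, and unbounded as $\kappa \searrow 0$. So it equals $V$ for some $\kappa$. Letting $k \searrow 1$ completes the proof.
\end{proof}

\end{document}
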